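\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2cm,top=3cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\onto}{\twoheadrightarrow}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{convention*}{Convention}
\newtheorem{rem}[thm]{Remark}

\title[Twisted extensions and solutions of squarefree size]{Twisted extensions and the classification of indecomposable solutions to the Yang--Baxter equation of squarefree size}
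\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dietzel proved that constant coprime extensions of indecomposable involutive solutions to the Yang--Baxter equation are twisted extensions, and he deduced a description of the indecomposable solutions of size $pqr$. We show that every constant extension, coprime or not, is a component of a twisted extension of a covering, and that every coprime epimorphism of squarefree degree, constant or not, is a tower of twisted extensions. We then parametrize the indecomposable solutions of arbitrary squarefree size $n$ and solve their isomorphism problem. Finally, we count them: exactly if $n$ has three prime factors or is coprime to $\varphi(n)$, and asymptotically in general.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{set-theoretic solution to the Yang--Baxter equation} is a set $X$ with a bijection $r$ of $X\times X$ such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ on $X^3$. Since the work of Etingof, Schedler and Soloviev \cite{ESS}, involutive nondegenerate solutions have been studied through their permutation groups. Rump \cite{RumpDec} showed that the finite ones are equivalent to the finite instances of the following structure.

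\begin{defn*}
A \emph{cycle set} is a set $X$ with an operation $\ast$ for which all maps $\sigma_x\colon y\mapsto x\ast y$ are bijective and
\[
(x\ast y)\ast(x\ast z)=(y\ast x)\ast(y\ast z)\qquad(x,y,z\in X).
\]
It is \emph{indecomposable} if the group $\G(X)=\langle\sigma_x:x\in X\rangle$ is transitive on $X$, and \emph{uniconnected} if this group is regular.
\end{defn*}

\begin{convention*}
All cycle sets, braces and modules below are finite.
\end{convention*}

Bachiller, Ced\'o and Jespers \cite{BCJ} construct all solutions with a prescribed permutation brace; see \cite{DW} for a recent application. A classification by size is a different problem, since the braces are not given in advance. For indecomposable cycle sets of squarefree size, the earlier results are the following.
\begin{enumerate}
\item There is exactly one of each prime size \cite{ESS}.
\item All of them have finite multipermutation level, by a theorem of Ced\'o and Okni\'nski \cite{CO}.
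\item Those of level $2$ are covered by Jedli\v{c}ka and Pilitowska \cite{JP}, and those of size $pq$ are listed and counted in \cite{pq}.
\item The uniconnected ones are classified by Castelli and Ram\'irez \cite{CR}; see \cite{Cas} for odd size.
\item Dietzel \cite{D} describes those of size $pqr$. His description does not decide which parameters give isomorphic cycle sets, and he regards an explicit description for more than three primes as very unlikely.
\end{enumerate}

The last item rests on the main theorem of \cite{D}. It says that an epimorphism $f\colon Y\onto X$ of indecomposable cycle sets is a \emph{twisted extension} provided that it is \emph{constant}, meaning that $\sigma_y$ depends only on $f(y)$, and \emph{coprime}, meaning that its \emph{degree} $|Y|/|X|$ is prime to $|\G(X)|$.

In Section \ref{sec:ext} we generalize this theorem in two directions. Without coprimality, $Y$ is a component of a twisted extension of a covering of $X$, and neither the component nor the covering can be avoided (Theorem \ref{thm:ext}). Without constancy, $f$ is a tower of twisted extensions as long as its degree is squarefree (Theorem \ref{thm:tower}). When $X$ is a point, the latter statement recovers the theorem of Ced\'o and Okni\'nski.

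Sections \ref{sec:sqf} and \ref{sec:iso} contain the classification for any number of primes.

\begin{thm*}
Let $n$ be squarefree. Up to isomorphism, the indecomposable cycle sets of size $n$ are the sets $\F_{p_1}\times\dots\times\F_{p_k}=\Z_n$, for all orderings of the prime factors of $n$, with the operations
\[
(x\ast y)_j=\bigl(y_j+\phi_j(x,y)\bigr)\prod_{i<j}\zeta_{ij}^{\psi_{ij}(x,y)}.
\]
Here the $\zeta_{ij}$ are fixed roots of unity, and $\phi_j,\psi_{ij}$ run through the functions parametrized in Theorem \ref{thm:param}. After a normalization, each of these cycle sets determines a factorization $\Z_n=\Z_u\times\Z_t$, and every isomorphism between two of them has the form
\[
(x,y)\mapsto(ax+b,\ c\,\theta(x)y),\qquad a\in\Z_u^\times,\ b\in\Z_u,\ c\in\Z_t^\times,\ \theta\in\Hom(\Z_u,\Z_t^\times).
\]
\end{thm*}

The parameters are chosen one prime at a time, and their ranges are determined by linear dependences between columns of matrices that have already been chosen. This is precise enough for counting, which we do in Section \ref{sec:count}. Let $N(n)$ be the number of isomorphism classes of indecomposable cycle sets of size $n$. We give exact formulas for $n=pqr$ and for $\gcd(n,\varphi(n))=1$, and we prove:

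\begin{thm*}
Let $\ell=3$ if $3\mid n$, and let $\ell$ be the least prime factor of $n$ otherwise. As $n\to\infty$ through composite squarefree numbers,
\[
N(n)\sim M(n/\ell)\,\frac{\ell^{\,n/\ell}}{\ell-1},\qquad\text{where}\quad M(m)=\sum_{v\mid m}\frac1v\prod_{\substack{q\mid v\\ q\text{ prime}}}\bigl(\gcd(m/v,\,q-1)-1\bigr).
\]
\end{thm*}

\section{Preliminaries}

We recall some standard facts, for which we refer to \cite{CJO} and \cite[Section 2]{CO}. A \emph{brace} is an abelian group $(B,+)$ with a second group operation, written as juxtaposition, such that $a(b+c)=ab-a+ac$. The multiplicative group acts on $B^+=(B,+)$ by $\lambda_a(b)=ab-a$. The kernel of this action is the \emph{socle} $\Soc(B)$. For $k\in\Soc(B)$ and $g\in B$ we have $kg=k+g$ and $\lambda_g(k)=gkg^{-1}$. A nonzero brace with abelian multiplicative group has nonzero socle \cite[Proposition 3]{CJO}.

A $\lambda$-invariant subgroup of $B^+$ is also a multiplicative subgroup. If it is normal, it is called an \emph{ideal}, and the quotient is a brace. For a set $\pi$ of primes, the Hall $\pi$-subgroup $B_\pi$ of $B^+$ is $\lambda$-invariant, and $B=B_\pi B_{\pi'}$.

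For an element $x$ of a cycle set $X$ we write $\hat x=\sigma_x^{-1}$. The group $\G(X)$ is solvable \cite[Theorem 2.15]{ESS}, and it has a unique brace structure with $\lambda_g(\hat x)=\widehat{gx}$. The elements $\hat x$ generate it additively. An epimorphism $f\colon Y\onto X$ induces an epimorphism of braces $\G(f)\colon\G(Y)\onto\G(X)$.

We call $f$ an \emph{extension} if it is constant; then $\ker\G(f)\le\Soc(\G(Y))$. We call $f$ a \emph{covering} if $Y$ is indecomposable and $\G(f)$ is bijective. Two epimorphisms onto $X$ are \emph{equivalent} if they are isomorphic over $X$. The \emph{retraction} $X_{\ret}$ is the quotient of $X$ by the relation $\sigma_x=\sigma_y$, and $\G(X_{\ret})=\G(X)/\Soc(\G(X))$. The \emph{multipermutation level} is the number of retractions needed to reach a point.

The next two lemmas are well known; compare \cite{BCJ} and \cite{CO}.

\begin{lem}\label{lem:action}
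Let the multiplicative group of a brace $B$ act faithfully on a set $Y$, and let $y\mapsto\hat y$ be a map $Y\to B$ with $\widehat{gy}=\lambda_g(\hat y)$. Then $y\ast z=\hat y^{-1}z$ defines a cycle set, and the brace $\G(Y)$ is the additive span of the elements $\hat y$.
\end{lem}

\begin{proof}
We have $g\,\widehat{g^{-1}z}=g+\hat z$. For $g=\hat y$ the right side is symmetric in $y$ and $z$, which gives the cycle set identity. The same formula shows that the $\hat y$ generate the same set additively and multiplicatively.
\end{proof}

\begin{lem}\label{lem:normal}
A normal $\pi$-subgroup $N$ of the multiplicative group of a brace $B$ acts trivially on $B_{\pi'}$ via $\lambda$.
\end{lem}

\begin{proof}
We have $N\le B_\pi$. For $a\in N$ and $b\in B_{\pi'}$, write $ab=ba'$ with $a'\in N$, and compare the $\pi'$-components in $a+\lambda_a(b)=b+\lambda_b(a')$.
\end{proof}

\begin{defn}[{\cite[Section 2]{D}}]
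Let $X$ be a cycle set and $G=\G(X)$. A \emph{graded module} over $X$ is a $G$-module $A=\bigoplus_{x\in X}A_x$ with $g\cdot A_x=A_{gx}$. Let $\Phi\colon X\times X\to A$ satisfy $\Phi(x,y)\in A_y$ and $\Phi(gx,gy)=g\cdot\Phi(x,y)$. The \emph{twisted extension} $X\otimes_\Phi A$ is the set of pairs $(x,a)$, $a\in A_x$, with
\[
(x,a)\ast(y,b)=\bigl(x\ast y,\ \sigma_x\cdot(b+\Phi(x,y))\bigr).
\]
We put $\Phi_x=\sum_y\Phi(x,y)\in A$.
\end{defn}

If $X$ is indecomposable, then $A$ is induced from $A_x$. It is therefore determined up to isomorphism by the action of the stabilizer of $x$ on $A_x$.

The set $A\rtimes G$ is a brace with componentwise addition and $\lambda_{(c,g)}(c',g')=(g\cdot c',\lambda_g(g'))$. It acts faithfully on $X\otimes_\Phi A$ by $(c,g)(y,b)=(gy,\,g\cdot b+c_{gy})$. This gives a short proof of the following result from \cite[Sections 2 and 3]{D}.

\begin{pro}\label{pro:group}
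$Y=X\otimes_\Phi A$ is a cycle set. If $\gcd(|A|,|G|)=1$, then $\G(Y)=V\rtimes G$ with $V=\langle\Phi_x:x\in X\rangle$. If moreover $X$ is indecomposable, then $Y$ is indecomposable if and only if $V$ projects onto every $A_x$.
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:action} to $(x,a)\mapsto(-\Phi_x,\hat x)\in A\rtimes G$. In the coprime case, the additive span of these elements is the direct sum of its two projections. The orbit of $(x,0)$ is then $\{(gx,v_{gx}):g\in G,\ v\in V\}$.
\end{proof}

\section{Extensions that are not coprime or not constant}\label{sec:ext}

Let $X$ be indecomposable. A \emph{component} of $X\otimes_\Phi A$ is an orbit of its permutation group. A component projects onto $X$, so every generator $\sigma_{(x,a)}$ belongs to one of its points. Hence it is an indecomposable sub-cycle set.

The factorization through a covering in the next theorem is due to Rump \cite{RumpPrimes}. What we add is the embedding into a twisted extension.

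\begin{thm}\label{thm:ext}
Up to equivalence, the extensions $f\colon Y\onto X$ of indecomposable cycle sets are exactly the composites
\[
Y\subseteq X'\otimes_\Phi A\onto X'\onto X,
\]
where $X'\onto X$ is a covering, $\Phi_x$ depends only on the image of $x$ in $X$, and $Y$ is a component. One can take for $X'$ the set of orbits of $\ker\G(f)$ on $Y$.
\end{thm}

\begin{proof}
For such a composite, $\sigma_{(x,a)}$ depends only on the image of $x$ in $X$, so it is an extension.

Conversely, let $f$ be given. Put $B=\G(Y)$, $K=\ker\G(f)$ and $G=B/K=\G(X)$. The group $G$ acts faithfully on $X'=K\backslash Y$. By Lemma \ref{lem:action}, the map $Ky\mapsto\hat yK$ makes $X'$ a covering of $X$ through which $f$ factors.

Since $K\le\Soc(B)$, the group $K$ is abelian and $G$ acts on $B^+$ via $\lambda$. All points of an orbit $x\in X'$ have the same stabilizer $K_x$ in $K$. It is an additive subgroup, and $\lambda_g(K_x)=K_{gx}$. Fix $y_0\in Y$ with image $x_0\in X'$ and define
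\[
T_x=\{t\in G:tx_0=x\},\qquad A_x=\{\text{maps }T_x\to B^+/K_x\},\qquad (g\cdot a)(t)=\lambda_g\bigl(a(g^{-1}t)\bigr).
\]
Then $A=\bigoplus A_x$ is a graded module over $X'$. We regard elements of $B^+$ as constant maps in each $A_x$, and we put $\Phi(Kz,x)=-\hat z\in A_x$. This map is equivariant, and $\Phi_{Kz}$ depends only on $f(z)$.

Let $y\in Y$ and $x=Ky$. Every $t\in T_x$ has a lift $g\in B$ with $gy_0=y$. The other such lifts are the elements $kg=k+g$ with $k\in K_x$. So $\iota(y)(t)=g+K_x$ defines an element $\iota(y)\in A_x$. From $hg=h+\lambda_h(g)$ we get
\begin{equation}\label{eq:iota}
\iota(hy)=h+(hK)\cdot\iota(y)\qquad(h\in B).
\end{equation}
For $h=\hat z$, this says that $y\mapsto(Ky,\iota(y))$ is a homomorphism $Y\to X'\otimes_\Phi A$. For $h\in K$, it shows that this map is injective on each $K$-orbit, hence injective. The image is indecomposable and projects onto $X'$, so it is a component.
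\end{proof}

Dietzel's theorem follows by averaging.

\begin{cor}[\cite{D}]\label{cor:dietzel}
A coprime extension $f\colon Y\onto X$ of indecomposable cycle sets is equivalent to a twisted extension of $X$.
\end{cor}

\begin{proof}
Keep the notation above. The number $|X'|/|X|$ divides both $|G|$ and the degree, so $X'=X$. As $K$ embeds into $\prod_xK/K_x$ and $|K/K_x|$ is the degree, $K$ is a Hall subgroup of $B^+$. Let $\varepsilon\colon B^+\to K$ be the projection. The maps
\[
\rho\colon A_x\to K/K_x,\qquad a\mapsto |T_x|^{-1}\sum_{t\in T_x}\varepsilon(a(t)),
\]
form a homomorphism of graded modules. Hence $y\mapsto(f(y),\rho\iota(y))$ is a homomorphism from $Y$ to $X\otimes_{\rho\Phi}\bigoplus_xK/K_x$. It is bijective because $\rho\iota(ky)=k+\rho\iota(y)$ for $k\in K$, by \eqref{eq:iota}.
\end{proof}

\begin{rem}\label{rem:sharp}
Both new ingredients of Theorem \ref{thm:ext} are needed.

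(1) Give $\Z_4$ and $\Z_2$ the operation $x\ast y=y+1$. The cycle set $\Z_2$ has no proper covering, and its twisted extensions of degree $2$ have the form $(x,a)\ast(y,b)=(y+1,b+F(x-y))$. If all $\sigma_{(x,a)}$ coincide, then $F$ is constant and they have order $2$. Thus $\Z_4\onto\Z_2$ occurs only as a proper component.

(2) Let $X$ be any indecomposable cycle set that is not uniconnected, and let $G=\G(X)$. Choose $h\in G$ that fixes a point $x_0$ and moves a point $x_1$. By Lemma \ref{lem:action}, $g\mapsto gx_0$ is a covering $G\onto X$. Take a prime $r\nmid|G|$ and the permutation module $A=\F_r^G$. Let $\Phi(g,g')$ be $1$ if $gx_0=g'x_1$ and $0$ otherwise. Then $Y=G\otimes_\Phi A$ is an indecomposable extension of $X$. If $gx_0=x_1$, then $\Phi_g\in\G(Y)$ acts trivially on $X$, moves $(1,0)$, and fixes the point $(h,0)$ of the same fiber. This cannot happen in a component of a twisted extension of $X$ itself, where such an element acts on each fiber by a translation.
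\end{rem}

We now drop constancy. The use of a chain of block systems and of socles of abelian Sylow subgroups in the following proof comes from \cite{CO}.

\begin{thm}\label{thm:tower}
Let $f\colon Y\onto X$ be any epimorphism of indecomposable cycle sets whose degree $m$ is squarefree and prime to $|\G(X)|$. Then $f$ is equivalent to a composite of coprime twisted extensions of prime degree.
\end{thm}

\begin{proof}
We may assume $m>1$. Let $G=\G(Y)$ and $K=\ker\G(f)$. The number of $K$-orbits in a fiber divides $m$ and $|G/K|$, so $X=K\backslash Y$. Consider the orbit sets of the terms below $K$ in a chief series of $G$ through $K$. Since $G$ is solvable, consecutive ones are related by maps of prime power degree. Deleting repetitions, we get maps of $G$-sets
\[
Y=Y_s\onto Y_{s-1}\onto\dots\onto Y_0=X,
\]
where $Y_j\onto Y_{j-1}$ has prime degree $p_j$ and $m=p_1\cdots p_s$. Let $N_j$ be the kernel of the action on $Y_j$, so that $Y_j=N_j\backslash Y$. A solvable transitive group of prime degree $p$ lies in $\mathrm{AGL}_1(p)$. Hence every prime divisor of $|N_{j-1}/N_j|$ divides $p_j(p_j-1)$.

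\emph{Claim. For $q=p_j$, the group $N_{j-1}/N_j$ is a $q$-group, and $N_{j-1}$ acts trivially on $G_q$ via $\lambda$.}

We assume the claim for all $p_i>q$. Then $q$ divides neither $|G/K|$ nor any $|N_{i-1}/N_i|$ with $i\ne j$. So $N_j$ is a $q'$-group and $G_q\le N_{j-1}$. The nontrivial group $G_q$ thus embeds into a power of $\mathrm{AGL}_1(q)$, and so it is abelian.

Let $Z$ be the kernel of the $\lambda$-action of $N_{j-1}$ on $G_q$. It is normal in $G$. It contains $N_j$ by Lemma \ref{lem:normal}, and it contains the nontrivial $q$-group $\Soc(G_q)$. Its orbits on $Y_j$ therefore have size $q$, so $Z$ and $N_{j-1}$ have the same orbits on $Y$. Given $g\in N_{j-1}$ and $y\in Y$, choose $z\in Z$ with $gy=zy$. Then $\lambda_g(\hat y)=\lambda_z(\hat y)$, so $\lambda_g$ fixes the $q$-component of $\hat y$. These components span $G_q$, whence $Z=N_{j-1}$.

Now let $Q=N_{j-1}\cap G_{q'}$, so that $N_{j-1}=G_qQ$. For $b\in Q$ and $a\in G_q$ we have $ba=b+a=a\,\lambda_a^{-1}(b)$, and hence $a^{-1}ba\in Q$. Thus $Q$ is normal in $G=G_qG_{q'}$. The common size of its orbits on $Y_j$ divides both $q$ and $|Q|$. So $Q\le N_j$, and the claim is proved.

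For $j=s$ we obtain $N_{s-1}=G_q$. This is an ideal, and it lies in $\Soc(G)$ by the claim and Lemma \ref{lem:normal}. So $\hat y$ is constant on its orbits. By Lemma \ref{lem:action}, $Y_{s-1}$ is a cycle set with brace $G/G_q$, and $Y\onto Y_{s-1}$ is a coprime extension. Apply Corollary \ref{cor:dietzel} to it, and induction to $Y_{s-1}\onto X$.
\end{proof}

Neither hypothesis on $m$ can be omitted. For coprimality see Remark \ref{rem:sharp}(1). For squarefreeness, map an irretractable indecomposable cycle set of size $4$ \cite{ESS} to a point.

\section{Indecomposable cycle sets of squarefree size}\label{sec:sqf}

\begin{convention*}
Let $p_1,\dots,p_k$ be distinct primes, in any order. Put $X_j=\F_{p_1}\times\dots\times\F_{p_j}$ and $X_0=\{0\}$. A function on $X_i$ is also regarded as a function on $X_j$ for $j\ge i$. For $i<j$ we fix $\zeta_{ij}\in\F_{p_j}^\times$ of order $\gcd(p_i,p_j-1)$.
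\end{convention*}

\begin{defn}
A \emph{system} of length $k$ consists of nonzero maps $\phi_j\colon X_{j-1}^2\to\F_{p_j}$ for $j\le k$, and of maps $\psi_{ij}\colon X_{i-1}^2\to\F_{p_i}$ for $i<j\le k$, with $\psi_{ij}=0$ whenever $\zeta_{ij}=1$. It defines on $X_1,\dots,X_k$ the operation
\begin{equation}\label{eq:op}
(x\ast y)_j=\bigl(y_j+\phi_j(x,y)\bigr)\prod_{i<j}\zeta_{ij}^{\psi_{ij}(x,y)}.
\end{equation}
For $z\in X_{i-1}$, the \emph{move} $\tau_{i,z}$ of \emph{level} $i$ is the permutation that keeps $y_1,\dots,y_{i-1}$, adds $\phi_i(z,y)$ to $y_i$, and multiplies $y_j$ by $\zeta_{ij}^{\psi_{ij}(z,y)}$ for each $j>i$. The system is \emph{equivariant} if every move $\tau=\tau_{h,z}$ satisfies
\begin{equation}\label{eq:equiv}
\phi_i(\tau x,\tau y)=\zeta_{hi}^{\psi_{hi}(z,y)}\phi_i(x,y)\quad(h<i),\qquad \psi_{ij}(\tau x,\tau y)=\psi_{ij}(x,y)\quad(h<i<j).
\end{equation}
\end{defn}

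The operation determines the system, and $\sigma_x=\tau_{1,x}\cdots\tau_{k,x}$. The moves of level $i$ generate an elementary abelian $p_i$-group $V_i$. Comparing coordinates, one sees that the conditions \eqref{eq:equiv} on $\phi_i$ and on the $\psi_{ij}$ imply
\begin{equation}\label{eq:conj}
\tau\,\tau_{i,z}\,\tau^{-1}=\tau_{i,\tau z}\qquad\text{for every move $\tau$ of level less than $i$.}
\end{equation}

We first show that equivariant systems give exactly the cycle sets we want. After that we solve \eqref{eq:equiv}.

\begin{pro}\label{pro:system}
For an equivariant system, each $X_j$ is an indecomposable cycle set and a coprime twisted extension of $X_{j-1}$. Its brace is $G_j=V_j\rtimes G_{j-1}=V_j\cdots V_1$, and the $V_i$ are the Sylow subgroups of $G_j^+$.
\end{pro}

\begin{proof}
Assume this for $j-1$. A product of moves of level less than $j$ acts on $X_j=X_{j-1}\times\F_{p_j}$ as $(y,b)\mapsto(gy,c(y)b)$ with $g\in G_{j-1}$, and $\phi_j(gx,gy)=c(y)\phi_j(x,y)$. As $G_{j-1}$ is transitive and $\phi_j\ne0$, no function $\phi_j(-,y)$ vanishes identically. So $c$ is determined by $g$. We obtain a graded module $A$ over $X_{j-1}$ with components $\F_{p_j}$, for which $\phi_j$ is equivariant, and \eqref{eq:op} says that $X_j=X_{j-1}\otimes_{\phi_j}A$. Now apply Proposition \ref{pro:group}.
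\end{proof}

In particular, $V_i$ acts faithfully already on $X_i$. Under $\lambda$, the group $V_h$ acts on $V_i$ by conjugation if $h<i$, and trivially otherwise.

We view $\phi_i$ and $\psi_{ij}$ as square matrices over $\F_{p_i}$, with \emph{columns}
\[
\phi_i^y=\phi_i(-,y),\qquad\psi_{ij}^y=\psi_{ij}(-,y).
\]
Each column defines a linear form on $V_i$, whose value at $\tau_{i,z}$ is the entry in row $z$. Indeed, $v\in V_i$ adds $\phi_i^y(v)$ to $y_i$ and multiplies $y_j$ by $\zeta_{ij}^{\psi_{ij}^y(v)}$. Columns and forms satisfy the same linear relations, so we identify them.

Let $W_i=\ker\phi_i^0\le V_i$. Inspecting the coordinates in increasing order shows that the stabilizer of $0$ in $G_j$ is $\Pi_j=W_j\cdots W_1$. The group $\Pi_{j-1}$ acts on the fiber of $X_j$ over $0\in X_{j-1}$ by a character $\chi_j$, and
\begin{equation}\label{eq:chi}
\chi_j(v)=\zeta_{ij}^{\psi_{ij}^0(v)}\qquad(v\in W_i).
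\end{equation}

\begin{defn}
The prime $p_j$ is \emph{parallel} if $\chi_j=1$, that is, if $\psi_{ij}^0$ is a multiple of $\phi_i^0$ for all $i<j$. An equivariant system is \emph{normalized} if $\psi_{ij}=0$ for all $i<j$ whenever $p_j$ is parallel. In this case we say that $X_k$ is in \emph{normal form}.
\end{defn}

\begin{lem}\label{lem:lift}
Consider an equivariant system of length $j-1$. For each $i<j$, let $l_i$ be a linear form on $V_i$ that is invariant under conjugation by $\Pi_{i-1}$, with $l_i=0$ if $\zeta_{ij}=1$. Put
\[
\psi_{ij}(z,g0)=l_i(g^{-1}\tau_{i,z}\,g)\qquad(z\in X_{i-1},\ g\in G_{i-1}).
\]
Then $\psi_{ij}$ is $G_{i-1}$-invariant, and the moves of level less than $j$ define an action of $G_{j-1}$ on $X_j$. This action gives a graded module over $X_{j-1}$ whose character at $0$ is \eqref{eq:chi}.
\end{lem}

\begin{proof}
The map $\psi_{ij}$ is well defined by the invariance of $l_i$, and it is invariant by \eqref{eq:conj}. Its columns are linear forms on $V_i$, so the moves of level $i$ on $X_j$ generate a copy of $V_i$. By \eqref{eq:conj}, which now holds on $X_j$ for $i<j$, each copy normalizes the later ones. Together they generate a group of order $\prod_{i<j}|V_i|=|G_{j-1}|$, which therefore maps isomorphically onto $G_{j-1}$. It acts linearly on the fibers, with the stated character.
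\end{proof}

\begin{thm}\label{thm:normal}
Every indecomposable cycle set of squarefree size is isomorphic to one in normal form, for a suitable ordering of the primes.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:tower} to the map onto a point. By induction, the cycle set is $X_{k-1}\otimes_\Phi A$, where $X_{k-1}$ is in normal form, $|A_0|=p_k$ and $\Phi\neq0$. Let $\chi$ be the character of $\Pi_{k-1}$ on $A_0$.

On $W_i$ we have $\chi=\zeta_{ik}^{\,l_i}$ for a linear form $l_i$, which we take to be zero if $\zeta_{ik}=1$. This form is invariant under conjugation by $\Pi_{i-1}$, since $\chi$ is a character. The order of $\Pi_{i-1}$ is prime to $p_i$, so by Maschke's theorem $W_i$ has an invariant complement in $V_i$. Extend $l_i$ by zero on this complement.

Lemma \ref{lem:lift} now gives maps $\psi_{ik}$ and a graded module with character $\chi$, which is therefore isomorphic to $A$. Under this isomorphism, $\Phi$ becomes a nonzero map $\phi_k$ satisfying \eqref{eq:equiv}. If $\chi=1$, then all $\psi_{ik}$ vanish.
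\end{proof}

To solve \eqref{eq:equiv} we need the orbits of $G_j$ on pairs of points. These can be read off from the columns. For $d\in X_j$ and $i\le j$, define the $\F_{p_i}$-space
\[
E_i(d)=\bigl\langle\,\phi_i^0,\ \phi_i^d,\ \psi_{il}^0\ :\ i<l\le j,\ d_l\ne0\,\bigr\rangle.
\]
For $d\in X_{j-1}$, define the following divisor of $p_j-1$:
\[
m_j(d)=\prod\bigl\{\,p_i\ :\ i<j,\ \psi_{ij}^0\notin E_i(d)\,\bigr\}.
\]
Fix a primitive root $\omega_j$ modulo $p_j$. Starting from $D_0=\{0\}$, define $D_j\subseteq X_j$ by
\[
D_j=\bigl\{(d,0):d\in D_{j-1}\bigr\}\ \cup\ \Bigl\{(d,\omega_j^s):d\in D_{j-1},\ \phi_j^d\in\langle\phi_j^0\rangle,\ 0\le s<\tfrac{p_j-1}{m_j(d)}\Bigr\}.
\]

\begin{lem}\label{lem:orbits}
For an equivariant system, $D_j\times\{0\}$ is a set of representatives for the orbits of $G_j$ on $X_j^2$. For $d\in D_j$, the subgroup fixing both $d$ and $0$ is $E_j(d)^\perp\cdots E_1(d)^\perp$, where $E_i(d)^\perp$ is the annihilator of $E_i(d)$ in $V_i$.
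\end{lem}

\begin{proof}
We use induction on $j$. Let $d\in D_{j-1}$, and let $H=H_{j-1}\cdots H_1$, with $H_i=E_i(d)^\perp$, be the subgroup of $G_{j-1}$ fixing $d$ and $0$. By \eqref{eq:chi}, $\chi_j(H_i)$ is trivial if $\psi_{ij}^0\in E_i(d)$, and has order $p_i$ otherwise. These orders are pairwise coprime, so
\begin{equation}\label{eq:image}
|\chi_j(H)|=m_j(d),\qquad H\cap\ker\chi_j=\prod_{i<j}\bigl(E_i(d)+\langle\psi_{ij}^0\rangle\bigr)^\perp.
\end{equation}
We must determine the orbits of $V_jH$ on the pairs $\bigl((d,a),(0,b)\bigr)$ with $a,b\in\F_{p_j}$.

If $\phi_j^d$ and $\phi_j^0$ are independent, then $V_j$ is transitive on these pairs. The stabilizer of the pair with $a=b=0$ is $\langle\phi_j^0,\phi_j^d\rangle^\perp H$.

Otherwise the two nonzero columns are proportional. Then \eqref{eq:equiv} shows that $H$ acts on the fibers over $d$ and over $0$ by the same character $\chi_j$. Using $V_j$ we can arrange $b=0$. The subgroup preserving this condition is $W_jH$, and it acts on $a$ through $\chi_j(H)$. So $a=0$ and the listed powers $a=\omega_j^s$ represent the orbits. The stabilizer is $W_jH$ if $a=0$, and $W_j(H\cap\ker\chi_j)$ if $a\ne0$. By \eqref{eq:image}, it has the asserted form in each case.
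\end{proof}

\begin{thm}\label{thm:param}
The prolongations of an equivariant system of length $j-1$ to one of length $j$ correspond bijectively to the following choices:
\begin{enumerate}
\item for each $i<j$ with $p_i\mid p_j-1$, arbitrary values $\psi_{ij}(d,0)\in\F_{p_i}$ for $d\in D_{i-1}$;
\item arbitrary values $\phi_j(d,0)\in\F_{p_j}$, at least one of them nonzero, for those $d\in D_{j-1}$ with $m_j(d)=1$.
\end{enumerate}
For the other $d\in D_{j-1}$ we have $\phi_j(d,0)=0$, and all remaining values follow from \eqref{eq:equiv}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:orbits}, the choices in (1) parametrize the invariant maps $\psi_{ij}$. Suppose that these belong to a prolongation. Then $\phi_j$ is determined by its values on $D_{j-1}\times\{0\}$. By \eqref{eq:image}, $\phi_j(d,0)$ is fixed by a group of $m_j(d)$ scalars, so it vanishes unless $m_j(d)=1$.

Conversely, suppose that choices (1) and (2) have been made, so that $m_j(d)=1$ for some $d$. Then each $\psi_{ij}^0$ lies in $E_i(d)$ and is thus a linear form $l_i$ on $V_i$. By \eqref{eq:conj} and the invariance of $\psi_{ij}$, this form is $\Pi_{i-1}$-invariant and $\psi_{ij}$ is the map of Lemma \ref{lem:lift}. That lemma gives a graded module. An equivariant map into it can be prescribed at the orbit representatives, subject only to each value being fixed by the corresponding stabilizer. By \eqref{eq:image}, the values in (2) satisfy this condition.
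\end{proof}

Proposition \ref{pro:system} and Theorems \ref{thm:normal} and \ref{thm:param} together list all indecomposable cycle sets of squarefree size. No group has to be computed in order to use the list. A pair $(x,y)$ is brought into $D_j\times\{0\}$ one coordinate at a time, by solving linear equations as in the proof of Lemma \ref{lem:orbits}. A choice in (1) can be completed exactly if, for some $d\in D_{j-1}$, it satisfies the linear conditions $\psi_{ij}^0\in E_i(d)$ for all $i<j$.

\section{Isomorphisms of normal forms}\label{sec:iso}

For every ordering of the primes we identify $X_k$ with $\Z_n$, where $n=p_1\cdots p_k$. For $n=ut$, let $\A_u$ be the group of permutations
\[
(x,y)\mapsto(ax+b,\ c\,\theta(x)y),\qquad a\in\Z_u^\times,\ b\in\Z_u,\ c\in\Z_t^\times,\ \theta\in\Hom(\Z_u,\Z_t^\times),
\]
of $\Z_u\times\Z_t=\Z_n$. Its order is at most $n\varphi(n)$, and $\A_n$ is the affine group of $\Z_n$.

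\begin{thm}\label{thm:iso}
Let $X$ and $X'$ be isomorphic cycle sets in normal form, possibly for different orderings of the primes. Then they have the same parallel primes. If $u$ is the product of these primes, then every isomorphism $X\to X'$ lies in $\A_u$.
\end{thm}

\begin{proof}
Let $\alpha$ be an isomorphism. Conjugation by $\alpha$ is an isomorphism of braces, so it matches the additive Sylow subgroups.

\emph{Step 1: the parallel primes.} Let $H$ be the group generated by the $V_i$ with $i\ne j$. An element of $V_i$ can give $y_i$ any value without changing $y_1,\dots,y_{i-1}$. So every $H$-orbit projects onto $\prod_{i\ne j}\F_{p_i}$. If $p_j$ is parallel, then $H$ preserves $y_j$, and its orbits are the $p_j$ level sets of $y_j$.

If $p_j$ is not parallel, then $\{y:y_j=0\}$ is still an orbit. Any other orbit contains a point whose only nonzero coordinate is $y_j$. Since $\chi_j\ne1$, it contains a second such point, so it has more than $n/p_j$ elements. It follows that $X$ and $X'$ have the same parallel primes, and that $\alpha(0)=(b,0)\in\Z_u\times\Z_t$ for some $b$.

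No move multiplies a parallel coordinate by a nontrivial scalar. Hence translation by $-(b,0)$ carries the operation and the moves of $X'$ to those of the system with translated arguments. That system is again equivariant. It is normalized with the same parallel primes, because the triviality of $\chi_j$ does not depend on the base point. So we may assume $\alpha(0)=0$.

\emph{Step 2: intrinsic coordinates.} By Maschke's theorem, we can choose $t_i\in V_i$ with $\phi_i^0(t_i)=1$ such that $\langle t_i\rangle$ is normalized by $\Pi_{i-1}$. The latter condition says that $\langle t_i\rangle$ is invariant under $\lambda(\Pi_k)$, so it does not refer to the ordering. For $h\in\Pi_{i-1}$ and $v\in V_i$, equations \eqref{eq:equiv} and \eqref{eq:conj} give
\[
\phi_i^0(hvh^{-1})=\chi_i(h)\phi_i^0(v),\qquad\psi_{ij}^0(hvh^{-1})=\psi_{ij}^0(v).
\]
Hence $ht_ih^{-1}=t_i^{\chi_i(h)}$, and $\psi_{ij}^0(t_i)=0$ unless $p_i$ is parallel. By normalization, $\psi_{ij}^0(t_i)$ also vanishes if $p_j$ is parallel. The map $\kappa(s)=t_1^{s_1}\cdots t_k^{s_k}(0)$ has the coordinates
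\[
\kappa(s)_j=s_j\prod_{i<j}\zeta_{ij}^{\,s_i\psi_{ij}^0(t_i)},
\]
so $\kappa\in\A_u$.

\emph{Step 3: comparison.} The element $\alpha t_i\alpha^{-1}$ moves $0$, and the subgroup it generates is $\lambda$-invariant under the stabilizer of $0$. So it equals $(t_i')^{a_i}$, where $a_i\in\F_{p_i}^\times$ and $t_i'$ is an admissible choice in Step 2 for $X'$ and the prime $p_i$. Let $\kappa'\in\A_u$ be the resulting map, in which the factors are arranged according to the ordering for $X'$.

If two primes occur in opposite orders for $X$ and $X'$, then their Sylow subgroups normalize each other and hence commute. One passes from one ordering to the other by interchanging adjacent primes of this kind. Therefore $\alpha\kappa(s)=\kappa'(as)$ with $a=(a_i)\in\Z_n^\times$, and so $\alpha\in\A_u$.
\end{proof}

We also record the multipermutation level of a normal form, and a known rigidity property that is needed for counting.

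\begin{pro}\label{pro:level}
Let $X_k$ be in normal form.
\begin{enumerate}
\item Its multipermutation level is the greatest length $s$ of a sequence $i_1<\dots<i_s$ with $[V_{i_a},V_{i_{a+1}}]\ne1$ for all $a<s$. For $i<j$, we have $[V_i,V_j]=1$ if and only if $\phi_j(\tau x,y)=\phi_j(x,y)$ for all $x,y$ and all moves $\tau$ of level $i$.
\item An automorphism of $X_k$ with a fixed point is the identity.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The criterion for commuting is \eqref{eq:conj}. By Theorem \ref{thm:normal}, an indecomposable cycle set of squarefree size and its permutation group have the same prime divisors. So each retraction map is a coprime extension. Its kernel, the socle, is then a Hall subgroup by Corollary \ref{cor:dietzel} and Proposition \ref{pro:group}. Thus each retraction factors out exactly those remaining $V_i$ that commute with all remaining $V_j$, $j>i$.

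(2) Such an automorphism normalizes $V_k$, so it induces an automorphism of $X_{k-1}$, which is trivial by induction. It therefore commutes with all $\sigma_x$, and these generate a transitive group.
\end{proof}

\section{Enumeration}\label{sec:count}

Throughout, $n$ is squarefree and $[s]_p=(p^s-1)/(p-1)$.

We begin with a family that exists for every $n$. Its combinatorics is that of the generalized wreath products of \cite{BPRS}. Let $\prec$ be a strict partial order on the prime factors of $n$. For $d\in\Z_n$, let $d^{\min}$ be obtained by keeping the coordinates $d_p$ for which $p$ is minimal in $\{p:d_p\ne0\}$, and setting the others to zero.

\begin{defn}
An operation $x\ast y=y+F(x-y)$ on $\Z_n$ is \emph{ordered}, of type $\prec$, if $F(d)=F(d^{\min})$ for all $d$, and each coordinate $F_p$ is nonzero and depends on exactly those $d_q$ with $q\prec p$.
\end{defn}

Put $I_p=\{q:q\prec p\}$, and let $\max I_p$ be its set of maximal elements. For a down-set $I$, put $\rho(I)=\sum_C\prod_{q\in C}(q-1)$, where $C$ runs through the antichains in $I$, including the empty one. Summing over all partial orders, define
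\[
N_0(n)=\sum_{\prec}\ \prod_{p\mid n}\ \sum_{S\subseteq\max I_p}(-1)^{|S|}\,\bigl[\rho(I_p\setminus S)\bigr]_p .
\]

\begin{pro}\label{pro:ordered}
Ordered operations define indecomposable cycle sets, and these form $N_0(n)$ isomorphism classes. A normal form that is isomorphic to an ordered cycle set is itself ordered.
\end{pro}

\begin{proof}
Number the primes compatibly with $\prec$, and put $\psi_{ij}=0$ and $\phi_j(x,y)=F_{p_j}(x-y)$. A move for the prime $q$ can change only the $q$-coordinate of $x-y$, and only if $x$ and $y$ differ at a prime below $q$. So it preserves $(x-y)^{\min}$, and we have a normal form in which all primes are parallel.

By Theorem \ref{thm:iso}, isomorphisms to other normal forms are affine. Translations are automorphisms, and $a\in\Z_n^\times$ replaces $F$ by $d\mapsto aF(a^{-1}d)$, which is ordered of the same type. This action of $\Z_n^\times$ is free by Proposition \ref{pro:level}(2).

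It remains to count the maps $F$. Consider a function $f\colon\Z_n\to\F_p$ with $f(d)=f(d^{\min})$. The primes on whose coordinates it depends form a down-set: if $f$ is independent of $d_q$, we may set $d_q=1$, and then $d^{\min}$ does not involve the coordinates above $q$. Exactly $p^{\rho(I)}$ of these functions depend only on a given down-set $I$. A down-set properly contained in $I_p$ omits a maximal element of $I_p$. Inclusion--exclusion and division by $\varphi(n)=\prod(p-1)$ now give $N_0(n)$.
\end{proof}

Call an ordered cycle set \emph{generic} if the orbits of its permutation group on pairs are the fibers of $(x,y)\mapsto(x-y)^{\min}$.

\begin{lem}\label{lem:generic}
In a normal form, suppose that $X_{j-1}$ is ordered and generic and that $p_j$ is parallel. Then $X_j$ is ordered. It is generic if any two proportional columns of $\phi_j$ are equal.
\end{lem}

\begin{proof}
By invariance, $\phi_j(x,y)=f(x-y)$ with $f(d)=f(d^{\min})$. We have just seen that $f$ depends on a down-set $I$. Placing $p_j$ above exactly the primes of $I$ makes $X_j$ ordered.

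Every subgroup of $X_{j-1}$ is a product of coordinate groups, so the periods of $f$ are the elements that vanish on $I$. Under the additional assumption, $\phi_j^x$ and $\phi_j^y$ are therefore equal if $x-y$ vanishes on $I$, and independent otherwise. In the first case, the orbits above the orbit of $(x,y)$ are classified by $x_j-y_j$. In the second case there is only one.
\end{proof}

\begin{thm}\label{thm:cyclic}
If $\gcd(n,\varphi(n))=1$, then every indecomposable cycle set of size $n$ is isomorphic to an ordered one, and $N(n)=N_0(n)$.
\end{thm}

\begin{proof}
All $\zeta_{ij}$ equal $1$, so all primes are parallel. If a translate of the function $f$ above equals $\kappa f$, then $\kappa^n=1$ in $\F_{p_j}$, and so $\kappa=1$. Thus Lemma \ref{lem:generic} applies at every step.
\end{proof}

Since $\Pi_1=1$, the lemma also gives $N(pq)=N_0(pq)=1+\frac{p^q-p}{p-1}+\frac{q^p-q}{q-1}$ for all distinct primes $p,q$, in agreement with \cite{pq}.

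Next we need the uniconnected cycle sets of \cite{Cas,CR} in our coordinates.

\begin{lem}\label{lem:uni}
The uniconnected cycle sets of squarefree size $m$ are represented without repetition by
\[
X=\Z_{m/v}\times\Z_v,\qquad(x,a)\ast(y,b)=(y+1,\ b+\eta(x-y)),
\]
where $v\mid m$ and $\eta\in\Hom(\Z_{m/v},\Z_v^\times)$ is nontrivial modulo each prime factor of $v$. For a prime $r\nmid m$, the isomorphism classes of indecomposable cycle sets that are extensions of $X$ of degree $r$ correspond to the orbits of $\Z_v$ on the lines of $\F_r^{\,\Z_{m/v}\times\Z_v}$. Here $s\in\Z_v$ permutes the coordinates by
\begin{equation}\label{eq:shift}
(d,c)\mapsto\bigl(d,\ c+s(\eta(d)-1)\bigr).
\end{equation}
\end{lem}

\begin{proof}
In a uniconnected normal form, $|V_j|=p_j$ for all $j$, and all primes are parallel. The group $G_{j-1}$ acts on $V_j$ by a character $\eta_j$. After scaling the coordinates, we have $\phi_j(g0,h0)=\eta_j(h^{-1}g)$. Let $v$ be the product of the $p_j$ with $\eta_j\neq1$. If $p_i\mid v$, then $V_i$ lies in the commutator subgroup of $G_i$ and is killed by all later $\eta_j$. If $p_i\nmid v$, then $\phi_i=1$ and $V_i$ translates the $i$-th coordinate. This gives the stated form.

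Conversely, these operations are ordered and have $|V_j|=p_j$. They satisfy $F(0)=1$, so an affine isomorphism between two of them is a translation. Hence they are pairwise non-isomorphic, and their automorphisms are the translations.

The $m$ orbits on pairs $((x,a),(y,b))$ are distinguished by the invariant $(d,c)=(x-y,\ \eta(x-y)a-b)$. An extension of degree $r$ is thus given by a nonzero function of $(d,c)$, and $r$ is parallel. By Theorem \ref{thm:iso}, an isomorphism between two such extensions is the product of a translation of $X$ and an affine map of $\F_r$. These act on the functions by \eqref{eq:shift} and by scalars, respectively.
\end{proof}

We turn to three primes. For $\Gamma\colon\F_p\to\F_q$, write $\Gamma_d(x)=\Gamma(x-d)$. Let $\mathcal R_{p,q}$ be a set of representatives, modulo nonzero scalars, of the maps $\Gamma$ that are not multiples of a character $\Z_p\to\F_q^\times$; in particular, constant maps are excluded. The translates of such a $\Gamma$ are pairwise independent. Let $\mathcal P(\Gamma)$ be the partition of $\F_p^\times$ according to the plane $\langle\Gamma,\Gamma_d\rangle$, and let $\mathcal L(\Gamma)$ be the finer partition according to the line $\langle\Gamma_d-\Gamma\rangle$. Let $\epsilon_{pq}$ be $1$ if $p\mid q-1$ and $0$ otherwise.

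\begin{thm}\label{thm:pqr}
If $n$ has three prime factors, then $N(n)=N_0(n)+\sum(S_1+S_2)$, where the sum runs over the six orderings $(p,q,r)$ of these primes and
\begin{align*}
S_1&=\epsilon_{pq}\,\frac{p-1}{q}\Bigl([pq]_r-[p+q-1]_r+\epsilon_{qr}(q-1)^2[p-1]_r\Bigr),\\
S_2&=\epsilon_{qr}\,\frac{q-1}{q}\sum_{\Gamma\in\mathcal R_{p,q}}\Bigl(\sum_{C\in\mathcal P(\Gamma)}\bigl[|C|\bigr]_r+(q-1)\sum_{C\in\mathcal L(\Gamma)}\bigl[|C|\bigr]_r\Bigr).
\end{align*}
\end{thm}

\begin{proof}
By Proposition \ref{pro:ordered}, we must count the classes of normal forms $X_3$ that are not ordered. Let $(p,q,r)$ be the ordering. We may assume $\phi_1=1$, and we have $\phi_2(x,y)=\Gamma(x_1-y_1)$ for some $\Gamma$.

If $\Gamma$ is constant, then $X_2$ is generic and $\Pi_2=1$, so $X_3$ is ordered by Lemma \ref{lem:generic}. If $[V_2,V_3]=1$, then $\phi_3(x,y)$ is independent of $x_2$. In that case \eqref{eq:equiv} shows first that $\chi_3=1$, and then that $\phi_3$ depends only on $x_1-y_1$, so again $X_3$ is ordered. In the remaining cases, $X_3$ has level $3$ and retraction $X_2$. The ordering $(p,q,r)$ and the line $\langle\Gamma\rangle$ are then invariants of $X_3$. Once $\Gamma$ is fixed, every isomorphism induces a translation of $X_2$.

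\medskip\noindent\textbf{Case 1: $\Gamma$ is a nontrivial character.} There are $\epsilon_{pq}(p-1)$ choices for $\Gamma$, and Lemma \ref{lem:uni} applies with $v=q$. For $s\ne0$, the permutation \eqref{eq:shift} has $q$ fixed points and $p-1$ cycles of length $q$. So it fixes $[p+q-1]_r+\epsilon_{qr}(q-1)[p-1]_r$ lines. The first summand counts the lines of invariant functions, and these give exactly the ordered extensions. Applying Burnside's lemma and subtracting $[p+q-1]_r$ gives $S_1$.

\medskip\noindent\textbf{Case 2: $\Gamma\in\mathcal R_{p,q}$.} Now $X_2$ is generic, so $X_3$ fails to be ordered exactly if $r$ is not parallel. This means that $q\mid r-1$ and $\psi_{23}(x,y)=\Psi(x_1-y_1)$ with $\Psi\notin\langle\Gamma\rangle$.

The map in $\A_{pq}$ that multiplies $y_3$ by $\theta(y)=\zeta_{13}^{c_1y_1}\zeta_{23}^{c_2y_2}$ adds $c_1$ to the constant $\psi_{13}$ (if $\zeta_{13}\neq1$) and $c_2\Gamma$ to $\Psi$. Translations and scalings of $y_3$ change neither. So we may take $\psi_{13}=0$ and $\Psi$ from a fixed set of representatives modulo $\langle\Gamma\rangle$. After that, only isomorphisms with $\theta=1$ remain.

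By Theorem \ref{thm:param}, $\phi_3$ has one parameter $c_d$ for each $d$ in the set $C=\{d\in\F_p^\times:\Psi\in\langle\Gamma,\Gamma_d\rangle\}$, which must be nonempty. Then $C\in\mathcal P(\Gamma)$, and each class of $\mathcal P(\Gamma)$ arises from $q-1$ representatives $\Psi$. Write $\Psi=\alpha_d\Gamma_d+\beta_d\Gamma$ for $d\in C$. The equivariant maps are
\[
\phi_3(x,y)=c_d\,\zeta_{23}^{\alpha_dx_2+\beta_dy_2}\quad\text{if }d=x_1-y_1\in C,\qquad\phi_3(x,y)=0\quad\text{otherwise}.
\]
Translations of the first coordinate fix the vector $(c_d)$, and scalings of the third rescale it. Translations of the second multiply $c_d$ by $\zeta_{23}^{s(\alpha_d+\beta_d)}$, with $s\in\F_q$. Since $\Psi-(\alpha_d+\beta_d)\Gamma=\alpha_d(\Gamma_d-\Gamma)$ and $\alpha_d\ne0$, the level sets of $d\mapsto\alpha_d+\beta_d$ are the classes of $\mathcal L(\Gamma)$ inside $C$. Burnside's lemma on the lines of $\F_r^C$ gives $S_2$.
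\end{proof}

For example, $N_0(30)=95400$. The orderings $(2,3,5)$ and $(2,5,3)$ contribute $S_1=1250$ and $S_1=5832$, and the orderings $(3,2,5)$ and $(5,2,3)$ contribute $S_2=18$ and $S_2=120$. Hence $N(30)=102620$.

For the asymptotic formula, we show that extensions of cycle sets that are not uniconnected are rare. Let $\rk(X)$ be the number of orbits of $\G(X)$ on $X^2$.

\begin{lem}\label{lem:rank}
Let $X$ be indecomposable of squarefree size $m$ and not uniconnected, and let $p\nmid m$ be a prime. Up to equivalence, $X$ has at most $m\,p^{c_pm}$ indecomposable extensions of degree $p$, where $c_2=\frac7{15}$ and $c_p=\frac23$ for $p>2$.
\end{lem}

\begin{proof}
Put $X$ in normal form and let $\Pi$ be the stabilizer of $0$. By Corollary \ref{cor:dietzel}, an extension is given by a character $\chi\colon\Pi\to\F_p^\times$ and one of at most $p^{\rk(X)}$ equivariant maps. A nonzero map exists only if $\chi$ is trivial on the stabilizer in $\Pi$ of some point. For each $\Pi$-orbit, the number of such characters is at most the length of the orbit. So there are at most $m$ of them in total.

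Some $V_j$ has dimension at least $2$; let $q=p_j$. Proportionality of the columns $\phi_j^y$ defines a system of $b\ge2$ blocks on $X_{j-1}$, so $b\mid m$ and $b\ne q$. If $y\in X$ does not lie over the block of $0$, then $W_j$ moves $y$, and the $\Pi$-orbit of $y$ has at least $q$ points. Therefore
\[
\frac{\rk(X)}{m}\le\frac1b+\Bigl(1-\frac1b\Bigr)\frac1q=1-\Bigl(1-\frac1b\Bigr)\Bigl(1-\frac1q\Bigr).
\]
This is at most $\frac23$, and at most $\frac7{15}$ if $m$ is odd.
\end{proof}

\begin{thm}\label{thm:asymp}
With $\ell$ and $M$ as in the introduction,
\[
N(n)\sim M(n/\ell)\,\frac{\ell^{\,n/\ell}}{\ell-1}
\]
as $n\to\infty$ through composite squarefree numbers. The proportion of classes that are extensions of degree $\ell$ of a uniconnected cycle set tends to $1$.
\end{thm}

\begin{proof}
The function $(\log p)/p$ decreases along the sequence $3,2,5,7,11,\dots$. So $L=L(n)=\max_{p\mid n}(\log p)/p$ is attained at $\ell$, and $e^{Ln}=\ell^{n/\ell}$. As $M\ge1$, terms of size $o(e^{Ln}/n)$ are negligible. Let $k\le\log_2n$ be the number of prime factors of $n$.

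In Lemma \ref{lem:uni} there are $\prod_{q\mid v}(\gcd(m/v,q-1)-1)\le\varphi(v)$ choices of $\eta$ for each $v$. So the number $U(m)$ of uniconnected classes of size $m$ is at most $m$.

\emph{Step 1: the base is not uniconnected.} Let $R(n)$ be the number of classes of size $n$ that are extensions of prime degree of a cycle set that is not uniconnected. By Theorem \ref{thm:tower} and Lemmas \ref{lem:uni} and \ref{lem:rank},
\begin{equation}\label{eq:rec}
N(n)\le R(n)+\sum_{p\mid n}U(n/p)\,[n/p]_p,\qquad R(n)\le n\sum_{p\mid n}N(n/p)\,p^{c_pn/p}.
\end{equation}
For $k\ge2$ and $p\mid n$ we have
\[
\frac{L(n/p)}{p}+c_p\frac{\log p}{p}\le0.99\,L(n).
\]
Indeed, the left side divided by $L(n)$ is at most $\frac12+\frac7{15}$ for $p=2$, and at most $\frac15+\frac23$ for $p\ge5$. For $p=3$ it is at most $\frac{\log2}{2\log3}+\frac23<0.983$, because $L(n/3)\le(\log2)/2$. Starting from $N(p)=1$, induction on $k$ in \eqref{eq:rec} now yields
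\[
R(n)\le n^{3k-1}e^{0.99Ln},\qquad N(n)\le n^{3k}e^{Ln}.
\]
For composite $n$ we have $Ln\ge\sqrt n\log2$, so $R(n)$ is negligible.

\emph{Step 2: the degree is not $\ell$.} Let $\ell'$ be the next prime factor of $n$ after $\ell$ in the sequence above, and put $\gamma=\ell^{\ell'}/(\ell')^{\ell}$. Then $p^{n/p}\le e^{Ln}\gamma^{-n/(\ell\ell')}$ for all prime factors $p\ne\ell$. We have $\gamma=9/8$ if $(\ell,\ell')=(3,2)$, we have $\gamma=2^{\ell'}/(\ell')^2$ with $\ell'\geq5$ if $\ell=2$, and we have $\gamma\ge(\ell/e)^{\ell'-\ell}$ if $3\le\ell<\ell'$. So always $\gamma\ge9/8$, and $\gamma\to\infty$ as $\ell'\to\infty$.

If $k\ge3$, then $n/(\ell\ell')\ge n^{1/3}$, since $\ell$ and $\ell'$ are the two least prime factors. The terms $U(n/p)[n/p]_p$ with $p\ne\ell$ then add up to at most $n^2e^{Ln}(8/9)^{n^{1/3}}$, which is negligible. If $k=2$ and $n>6$, the only such term is $[\ell]_{\ell'}\le\gamma^{-1}e^{Ln}/(\ell-1)$, and it is negligible because $\gamma\to\infty$.

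\emph{Step 3: the main term.} Let $m=n/\ell$, which tends to infinity. An extension of degree $\ell$ determines its base, as the orbit set of the Sylow $\ell$-subgroup. So we can add up the orbit counts of Lemma \ref{lem:uni} over all $(v,\eta)$.

For $s\ne0$, the elements $d$ with $s\eta(d)=s$ form a proper subgroup of $\Z_{m/v}$. Hence \eqref{eq:shift} moves at least half of the coordinates and has at most $3m/4$ cycles. Each of its at most $\ell-1$ eigenspaces has dimension at most $3m/4$, so it fixes at most $\ell^{3m/4}$ lines. By Burnside's lemma there are $[m]_\ell/v+O(\ell^{3m/4})$ orbits. The total is
\[
M(m)\,[m]_\ell+O\bigl(m\,\ell^{3m/4}\bigr)\sim M(m)\,\frac{\ell^m}{\ell-1}.\qedhere
\]
\end{proof}

\begin{rem}
We do not obtain a closed formula for $N(n)$ that covers every squarefree $n$. Already the term $S_2$ of Theorem \ref{thm:pqr} depends on the three-term linear relations among the translates of $\Gamma$, that is, on which trinomials have common factors with $T^p-1$ over $\F_q$. For more primes, such arithmetic information enters through the spaces $E_i(d)$.
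\end{rem}

\end{document}
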